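# The Limits of Sharp Testing in Judge Designs with Multiple Treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the testable implications of the additive random utility (generalized Roy) model when randomly assigned judges with unknown utilities choose among three or more treatments. For two judges, we obtain sharp implications in closed form. For many judges, we prove that checking compatibility with the model is NP-complete, even with three treatments and a binary outcome. The problem stays NP-hard with an inverse-polynomial tolerance, and when the model is weakened to the absence of two-way flows. We also give a test that controls size in finite samples. With $n$ cases per judge, it detects violations of order $\sqrt{\log n/n}$ when computation is unlimited, and it attains a polylogarithmic rate in polynomial time. Under the randomized exponential time hypothesis, no polynomial-time test has a faster than polylogarithmic rate.

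## 1 Introduction

We determine how far the sharp tests available for a binary treatment extend to judge designs with several treatments. Such designs are common. For instance, a judge may dismiss a case, convict without incarceration, or incarcerate (Humphries et al., 2024). The standard selection model for these settings is the additive random utility model (Heckman, Urzua and Vytlacil, 2008; Lee and Salanié, 2018). Like monotonicity, it restricts how judges can disagree, and researchers need to know whether their data refute it.

With two treatments, this question is settled. The model is equivalent to monotonicity (Vytlacil, 2002). Its sharp implications for a binary instrument are the inequalities of Balke and Pearl (1997), as shown by Kitagawa (2015) and Mourifié and Wan (2017). Coulibaly, Hsu, Mourifié and Wan (2024) obtain sharp implications for any number of judges without a prespecified ranking. The propensity score reveals the ranking, and it then suffices to compare neighboring judges.

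With three or more treatments, the existing sharp characterizations take the admissible response types as given. In a judge design these types depend on unknown utilities. To our knowledge, it has been open whether a tractable sharp test exists in this case. We answer this question with three sets of results.

First, for two judges and any number of treatments, the sharp implications reduce to at most two explicit inequalities per treatment.

Second, for many judges there is no sharp characterization that can be checked in polynomial time, unless P = NP. This holds for three treatments and a binary outcome. It also holds for every relaxation of the model that still excludes two-way flows, and for the sequential choice model. Without any complexity assumption, we show that restrictions involving a bounded number of judges at a time cannot be sharp.

Third, we construct a uniformly consistent test that is valid in finite samples and runs in polynomial time. Its rate is slow, and we show that a slow rate is unavoidable under standard complexity assumptions.

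Section 2 sets out the model, the first two sets of results, and their relation to earlier work. Section 3 develops the test, and Section 4 concludes. All proofs are in the appendices.

## 2 Model and Sharp Testable Implications

A defendant is assigned to a judge $Z\in\{1,\dots,J\}$, receives a treatment $D\in\{0,\dots,K-1\}$, and has an outcome $Y$ in a measurable space $\mathcal Y$. Let $D_z$ be the potential treatments and $Y_k$ the potential outcomes. The data are the distributions $Q=(Q_z)_{z\le J}$, where
$$Q_z(k,B)=\mathbb P(D=k,\,Y\in B\mid Z=z).$$
The propensity scores are $p_k(z)=Q_z(k,\mathcal Y)$. We say that there is a *flow* $k\to l$ from $z$ to $z'$ if $\mathbb P(D_z=k,D_{z'}=l)>0$.

**Assumption 2.1 (Random assignment and exclusion).** $D=D_Z$, $Y=Y_D$, and $Z$ is independent of the vector of all potential outcomes and treatments.

**Assumption 2.2 (Additive random utility).** There are constants $u_k(z)$ and a random vector $V\in\mathbb R^K$ such that, almost surely, each $D_z$ is the unique maximizer of $u_k(z)+V_k$ over $k$.

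**Assumption 2.3 (No two-way flows).** For all $z,z'$ and $k\ne l$, the flows $k\to l$ and $l\to k$ from $z$ to $z'$ are not both present.

The utilities and the joint law of $V$ and the potential outcomes are unrestricted. Assumption 2.3 is the minimal monotonicity condition of Navjeevan and Pinto (2022). Let $\mathcal R$ be the set of data compatible with Assumptions 2.1 and 2.2, and let $\mathcal M$ be the set compatible with Assumptions 2.1 and 2.3. Under Assumption 2.2, adding two optimality conditions shows that a flow $k\to l$ from $z$ to $z'$, with $k\neq l$, requires
$$u_l(z')-u_l(z)>u_k(z')-u_k(z).\tag{2.1}$$
Hence $\mathcal R\subseteq\mathcal M$.

Consider first two judges $z$ and $z'$, and define
$$a_k=\sup_B\{Q_{z'}(k,B)-Q_z(k,B)\},\qquad b_k=\sup_B\{Q_{z}(k,B)-Q_{z'}(k,B)\}.$$
When $z'$ replaces $z$, a mass of at least $a_k$ must enter treatment $k$ and at least $b_k$ must leave it. The net change is $\delta_k=a_k-b_k=p_k(z')-p_k(z)$. The mass $w_k=\min\{a_k,b_k\}$ must both enter and leave. By (2.1), all movement follows one ordering of the treatments, so it must be fed by treatments that shrink and absorbed by treatments that grow.

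**Theorem 1 (Sharp implications for two judges).** *Let $J=2$. Then $Q\in\mathcal R$ if and only if, for every $k$,*
$$w_k\le\sum_{l:\,w_l<w_k}\max\{-\delta_l,0\}\ \text{ if }\delta_k\le0,\qquad w_k\le\sum_{l:\,w_l<w_k}\max\{\delta_l,0\}\ \text{ if }\delta_k\ge0.\tag{2.2}$$

For $K=2$, condition (2.2) says that $w_0=w_1=0$. These are the Balke–Pearl inequalities, in the direction selected by the propensity score.

With more judges, (2.2) remains necessary for every pair, but a new difficulty appears. Suppose one judge dismisses fewer defendants than another and uses both remaining treatments more often. The propensity scores then leave the direction of the flow between those two treatments undetermined. The outcomes under other judges can require that at least one of several such directions be chosen in a specified way. The next theorem shows that these requirements can encode any Boolean formula.

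Let $\mathrm{dist}(Q,Q')=\max_z\mathrm{TV}(Q_z,Q'_z)$, where TV is the total variation distance.

**Theorem 2 (Intractability with three treatments).** *Fix $K\ge3$ and $\mathcal Y=\{0,1\}$. There is a constant $\varepsilon_0>0$ with the following property. Given a formula $\varphi$ in conjunctive normal form, with $N$ variables and $m$ nonempty clauses, one can compute in polynomial time rational data $Q^\varphi$ with $J=O(Nm)$ judges such that:*

*(i) if $\varphi$ is satisfiable, then $Q^\varphi\in\mathcal R$;*

*(ii) if $\varphi$ is not satisfiable, then $\mathrm{dist}(Q^\varphi,\mathcal M)\ge\varepsilon_0J^{-6}$.*

*Consequently, membership in any class of data between $\mathcal R$ and $\mathcal M$ is NP-hard. Membership in $\mathcal R$ is NP-complete.*

The tolerance in part (ii) shows that the result does not depend on exact ties or zero probabilities. For example, mix in a fraction $\varepsilon_0J^{-6}/2$ of defendants whose treatment is the same under every judge. This can make every probability positive. It preserves (i) and at most halves the bound in (ii).

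**Corollary 1.** *Let $K=3$ and $\mathcal Y=\{0,1\}$.*

*(i) (Sequential choice.) Let $D_z=0$ if $X_0>x_0(z)$. Otherwise let $D_z=1$ if $X_1\le x_1(z)$, and $D_z=2$ if not. When the thresholds and the law of $(X_0,X_1)$ are unknown, compatibility with this model and Assumption 2.1 is NP-hard.*

*(ii) (No bounded number of judges suffices.) For every $N$, there are data outside $\mathcal M$ whose restriction to any $N$ judges belongs to $\mathcal R$.*

*(iii) (Sharp bounds.) Even when $Q\in\mathcal R$ is known, it is NP-hard to decide whether the sharp upper bound on a complier share $\mathbb P(D_z=2,D_{z'}=1)$ is positive.*

### 2.1 Connection to existing tests

#### 2.1.1 Tests with given response types

Kwon and Roth (2024) and Miranda (2026) characterize compatibility for a binary instrument under given restrictions on response types. They use the overlap of the outcome distributions within each treatment, as does our proof of Theorem 1. Applied directly to Assumption 2.2, their approach requires one linear system for each of the $K!$ orderings of the treatments. We remove this search using the sequencing rule of Johnson (1954), in the form that Kaplan and Amir (1988) use for relocation problems.

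For multivalued instruments, Kaido and Ponomarev (2025) give sharp implications of general support restrictions. Bai, Huang and Tabord-Meehan (2025) do so for encouragement designs, where the treatment favored by each instrument value is known. Sun (2023) allows unspecified directions, but does not obtain sharp implications. Kamat, Norris and Pecenco (2023) bound treatment effects in the multinomial and sequential models, after parametrizing selection to make the search over it feasible. Theorem 2 and Corollary 1 show that the nonparametric search is intractable in the worst case.

#### 2.1.2 Other complexity results

Boushehrian et al. (2026) prove exponential lower bounds on the number of sharp instrumental inequalities. A large number of inequalities does not by itself preclude a fast algorithm, whereas Theorem 2 applies to every algorithm. Hardness results for random utility are known when budgets or menus vary and the number of alternatives grows (Smeulders, Cherchye and De Rock, 2021; Chang, Saito and Zhu, 2026). Here the menu is fixed and has three elements.

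## 3 Testing Procedures

In this section, $K$ and the finite set $\mathcal Y$ are fixed. We observe $n$ independent cases from each judge, with empirical distributions $\hat Q_z$ and propensity vectors $\hat p(z)$.

The test uses the fact that, under the model, judges with similar propensity scores generate similar data:
$$\mathrm{TV}(Q_z,Q_{z'})\le(K-1)\,\mathrm{TV}(p(z),p(z')).\tag{3.1}$$
The hard computation can therefore be confined to a few representative judges.

**Algorithm 3.1.** Choose a level $\alpha$, a positive integer $M$, and a rational number
$$r\ge\sqrt{\frac{K|\mathcal Y|\log2+\log(J/\alpha)}{2n}}.$$

1. Divide $[0,1]^{K-1}$ into cubes of side $1/M$. Group the judges by the cube that contains $(\hat p_1(z),\dots,\hat p_{K-1}(z))$. Select one representative per group, and let $\bar z$ be the representative of $z$.
2. Reject if $\mathrm{TV}(\hat Q_z,\hat Q_{\bar z})>(K-1)^2/M+2Kr$ for some $z$.
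3. Using only the representatives, compute the distance from $\hat Q$ to $\mathcal R$ by the linear programs in Appendix A.4. Reject if it exceeds $r$.

We also allow $M=\infty$, in which case every judge is a representative.

**Theorem 3.** *For all $n$ and $J$:*

*(i) if $Q\in\mathcal R$, the test rejects with probability at most $\alpha$;*

*(ii) if $\mathrm{dist}(Q,\mathcal R)>(K-1)^2/M+(2K+2)r$, it rejects with probability at least $1-\alpha$;*

*(iii) it runs in time $2^{O(R\log R)}\,\mathrm{poly}(n,J)$, where $R\le\min\{J,M^{K-1}\}$ is the number of representatives.*

We say that a test *separates at rate* $\varepsilon_n$ if two conditions hold for all large $n$ and all $J\le n$. It rejects with probability at most $1/3$ on $\mathcal R$, and with probability at least $2/3$ whenever $\mathrm{dist}(Q,\mathcal R)\ge\varepsilon_n$.

With $M=\infty$, Algorithm 3.1 separates at rate $O(\sqrt{\log n/n})$. With $M^{K-1}$ of order $\log n/\log\log n$, it runs in polynomial time and separates at rate
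$$O\big((\log\log n/\log n)^{1/(K-1)}\big).$$

The next result shows that only the exponent of the logarithm can be improved. It uses the randomized exponential time hypothesis: for some $s>0$, no bounded-error randomized algorithm decides 3-SAT with $m$ clauses in time $O(2^{sm})$. See Impagliazzo, Paturi and Zane (2001) for the formulation in terms of clauses.

**Theorem 4.** *Let $K\ge3$ and $\mathcal Y=\{0,1\}$, and consider randomized tests that run in time polynomial in $n$.*

*(i) Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no such test separates at rate $n^{-a}$ for any $a>0$.*

*(ii) Under the randomized exponential time hypothesis, no such test separates at rate $o((\log n)^{-12})$.*

## 4 Conclusion

Sharp testing of the random utility model is simple with two treatments or two judges, and NP-complete with three treatments and many judges. The obstacle is computational, since a nearly parametric rate is statistically attainable. These are worst-case results, and designs with few judges remain testable exactly.

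We leave open the exact exponent in the best polynomial-time rate. Our hardness results also do not cover ordered choice models or the unordered monotonicity of Heckman and Pinto (2018), neither of which is implied by Assumption 2.2.

# APPENDIX

## A Proofs of Main Results

### A.1 Proof of Theorem 1

**Step 1: a fixed ordering.** We show that $Q\in\mathcal R$ if and only if the treatments can be relabeled so that
$$a_k\le-\sum_{l<k}\delta_l\quad\text{for all }k.\tag{A.1}$$

Suppose $Q\in\mathcal R$, and order the treatments by $u_k(z')-u_k(z)$. By (2.1), nobody enters the set $\{l:l<k\}$, so the mass leaving it is $-\sum_{l<k}\delta_l$. Everyone who enters $k$ comes from this set. By Assumption 2.1, these defendants have mass at least $a_k$. This gives (A.1).

Conversely, assume (A.1). Since $\sum a_k=\sum b_k$, we can partition one interval in two ways: into consecutive pieces of lengths $b_0,b_1,\dots$, and into consecutive pieces of lengths $a_0,a_1,\dots$. Condition (A.1) reads $\sum_{l\le k}a_l\le\sum_{l<k}b_l$. So the $l$th piece of the first partition overlaps the $k$th piece of the second only if $l<k$.

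Give the response type $(D_z,D_{z'})=(l,k)$ the length of this overlap as its mass. For this type, draw $Y_l$ from the normalized measure $(Q_z(l,\cdot)-Q_{z'}(l,\cdot))^+$, and draw $Y_k$ from the normalized measure $(Q_{z'}(k,\cdot)-Q_z(k,\cdot))^+$. For the type $(k,k)$, let $Y_k$ have the subprobability law $Q_z(k,\cdot)\wedge Q_{z'}(k,\cdot)$. The other potential outcomes are arbitrary. This population generates $Q$.

Finally, set $u_k(z)=0$ and $u_k(z')=k$. For the type $(l,k)$ with $l<k$, set $V_l=1/2$ and $V_k=0$. For the type $(k,k)$, set $V_k=0$. Set all other coordinates to $-2K$. Then Assumption 2.2 holds.

**Step 2: choosing the ordering.** Because $\sum\delta_l=0$, the $k$th inequality in (A.1) is equivalent to
$$b_k\le\sum_{l>k}\delta_l.\tag{A.2}$$
Note also that $w_k=a_k$ if $\delta_k\le0$, and $w_k=b_k$ if $\delta_k\ge0$.

Assume (A.1), and let $\delta_k\le0$. Let $k^*$ be the first treatment with $\delta_{k^*}\le0$ and $w_{k^*}\ge w_k$. Every $l<k^*$ with $\delta_l<0$ has $w_l<w_k$. Therefore
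$$w_k\le a_{k^*}\le-\sum_{l<k^*}\delta_l\le\sum_{l:\,w_l<w_k}\max\{-\delta_l,0\}.$$
If $\delta_k\ge0$, apply (A.2) in the same way to the last treatment with $\delta_{k^*}\ge0$ and $w_{k^*}\ge w_k$. This proves (2.2).

Now assume (2.2). List the treatments with $\delta_k\le0$ in increasing order of $w_k$, followed by the others in decreasing order of $w_k$. Then (2.2) gives (A.1) for the first group and (A.2) for the second. ∎

### A.2 Proof of Theorem 2

We first encode $\varphi$ as a problem of placing nested populations on a line. We then turn that problem into a judge design.

#### The placement problem

Number the literals $\lambda=1,\dots,2N$, where $2v-1$ is variable $v$ and $2v$ is its negation. Let $d_c(\lambda)$ be the number of clauses among the first $c$ that contain $\lambda$, with $d_c(0)=d_c(2N+1)=0$. Put
$$\Lambda=2m(2N+1)+1,\qquad L=2m+2.$$

There are *levels* $\ell=0,\dots,L$. At each level, a list of *cuts* divides the line into *cells*, which are open on the left and closed on the right. The first and last cells are unbounded. Each cell has a *target* $(\beta_1,\beta_0,\gamma)$.

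| Level | Cuts, from left to right | Cell | Target |
|---|---|---|---|
| $2c$, for $0\le c\le m$ | $\mu_{c,0},\dots,\mu_{c,2N}$ | each unbounded cell | $(\Lambda,0,0)$ |
| | | $I_{c,\lambda}=(\mu_{c,\lambda-1},\mu_{c,\lambda}]$ | $(2\Lambda,0,0)+d_c(\lambda)(1,1,1)$ |
| $2c-1$, for $1\le c\le m$ | none | the whole line | total of level $2c-2$, plus $(1,0,1)$ |
| $2m+1$ | $h_1,\dots,h_{2N}$ | $H_i=(h_i,h_{i+1}]$, $i$ odd | $(2\Lambda,1,0)$ |
| | | $H_i$, $i$ even | $(2\Lambda,0,0)+(d_m(i)+d_m(i+1))(1,1,1)$ |
| $L$ | $e_1,e_1',\dots,e_{2N},e_{2N}'$ | $E_\lambda=(e_\lambda,e'_\lambda]$ | $(0,4m,2m)$ |
| | | $G_i=(e'_i,e_{i+1}]$, $i$ odd | $(2\Lambda+2m,0,2m)$ |
| | | $G_i$, $i$ even | $(2\Lambda+2m,0,0)$ |

Here $0\le i\le2N$, and $H_0,H_{2N},G_0,G_{2N}$ are the unbounded cells.

An *$\eta$-realization* consists of:

- a finite measure $\nu$ and sets $\Omega_0\subseteq\dots\subseteq\Omega_L$;
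- a real variable $X$ and binary variables $Y_1,Y_2$;
- real locations for the cuts, increasing within each level.

For every level $\ell$ and every union $I$ of consecutive cells of that level, we require that
$$\nu(\Omega_\ell,X\in I,Y_1=1),\qquad\nu(\Omega_\ell,X\in I,Y_1=0),\qquad\nu(\Omega_\ell,X\in I,Y_2=1)$$
be within $\eta$ of the sums over $I$ of $\beta_1$, $\beta_0$ and $\gamma$, respectively. The order of cuts from different levels is not prescribed.

The following two lemmas are proved in Appendix B.

**Lemma A.1.** *(i) If $\varphi$ is satisfiable, there is a $0$-realization with finitely many atoms, none located at a cut. (ii) If there is an $\eta$-realization with $\eta=1/(20N)$, then $\varphi$ is satisfiable.*

**Lemma A.2.** *Let $D_1,\dots,D_{J_0}\in\{0,1,2\}$ have no two-way flows, and let the sets $A_j=\{D_j\ne0\}$ increase in $j$, up to null sets. Then there are numbers $x_j$ and a real variable $X$ such that, almost everywhere on $A_j$, $D_j=1$ if and only if $X\le x_j$.*

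#### The data

For each level $\ell$, create the following judges, in this order: a judge $f_\ell$, one judge for each cut, a judge $g_\ell$, and a judge $f'_\ell$. We regard $f_\ell$ and $f'_\ell$ as lying to the right of all cells, and $g_\ell$ as lying to the left of all cells. List the levels in increasing order, and number these *ordinary* judges $j=1,\dots,J_0$.

Let $C_\ell$ be the total of $\beta_1+\beta_0$ at level $\ell$. The table shows that $C_\ell$ increases in $\ell$. Put
$$\sigma=\frac1{240NJ_0},\qquad\tau=2C_L+1,\qquad W=C_L+(J_0+1)(\sigma+\tau).$$

For a judge $j$ at level $\ell$, let the superscripts $-$ and $+$ denote sums of targets over the cells to the left and to the right of $j$. Let $\iota_j=1$ if $j=f'_\ell$, and $\iota_j=0$ otherwise. Define $W Q^\varphi_j(k,y)$ as follows.

| | $y=1$ | $y=0$ |
|---|---|---|
| $k=0$ | $(J_0-j)\sigma$ | $C_L-C_\ell+(J_0+1-j)\tau$ |
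| $k=1$ | $\beta_1^-$ | $\beta_0^-+(j+\iota_j)\sigma$ |
| $k=2$ | $\gamma^++(1-\iota_j)\sigma$ | $\beta_1^++\beta_0^+-\gamma^++j\tau$ |

The entries are nonnegative and sum to $W$. Add two more judges, each with total mass $W$:

- Judge $z^\circ$ has mass $J_0\sigma$ on $(k,y)=(0,1)$ and the rest on $(0,0)$.
- Judge $z^*$ has mass $J_0\sigma$ on $(0,1)$, mass $\Gamma+\sigma$ on $(2,1)$, and the rest on $(2,0)$. Here $\Gamma$ is the total of $\gamma$ at level $L$.

Treatments $k\ge3$ have probability zero. The number of judges is $J=J_0+2$, which is of exact order $Nm$. Hence $C_L=O(J^2)$, $W=O(J^3)$ and $1/\sigma=O(J^2)$.

#### Proof of (i)

Take the realization from Lemma A.1(i), with all atoms and cuts inside an interval $(-T,T)$. Give each person an entry index $\theta$. For a person who first appears in $\Omega_\ell$, let $\theta$ be the number of judge $f_\ell$, and set $Y_0=0$. Add three groups:

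- For each $\theta=1,\dots,J_0$, add mass $\sigma$ at $X=-2T$ with $(Y_0,Y_1,Y_2)=(1,0,0)$.
- With $\theta=1$, add mass $\sigma$ at $X=2T$ with outcomes $(0,0,1)$.
- For each $\theta=1,\dots,J_0+1$, add mass $\tau$ at $X=4T$ with outcomes $(0,0,0)$.

Let $x_j$ be the location of judge $j$'s cut. For $g_\ell$, $f_\ell$ and $f'_\ell$, let $x_j$ be $-T$, $T$ and $3T$, respectively. With $T'=100T(J_0+1)$, define
$$u(j)=(-20Tj,\ x_j,\ 0),\qquad u(z^\circ)=(T',0,0),\qquad u(z^*)=(0,-T',T'),$$
$$V=\big(20T(\theta-\tfrac12),\ -X,\ -2T'Y_0\big).$$

All maximizers are unique. An ordinary judge $j$ chooses $0$ if $\theta>j$. Otherwise, the judge chooses $1$ if $X<x_j$ and $2$ if $X>x_j$. Judge $z^\circ$ always chooses $0$. Judge $z^*$ chooses $0$ if $Y_0=1$, and $2$ otherwise. After division by $W$, this population generates $Q^\varphi$.

#### Proof of (ii)

Suppose some $Q\in\mathcal M$ satisfies
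$$\mathrm{dist}(Q,Q^\varphi)\le\frac{\sigma}{10(J+1)W}.$$
The right side is at least $\varepsilon_0J^{-6}$ for an absolute constant $\varepsilon_0>0$. It therefore suffices to show that $\varphi$ is satisfiable.

Take a population without two-way flows that generates $Q$. Multiply its law by $W$, and discard everyone who receives a treatment $k\ge3$ from some judge. Call the resulting measure $\nu$. It has no two-way flows. The discarded mass is at most $JW\,\mathrm{dist}(Q,Q^\varphi)$, so each $\nu(D_z=k,Y_k=y)$ is within $\kappa=\sigma/10$ of $WQ^\varphi_z(k,y)$. All inclusions below hold up to null sets.

**Step 1: there is no flow $1\to0$ from $j$ to $j+1$.** Judge $z^\circ$ shows that $\nu(Y_0=1)\le J_0\sigma+5\kappa$. Judge $z^*$ shows that $\nu(Y_0=1,D_{z^*}=0)\ge J_0\sigma-\kappa$. Thus
$$\nu(Y_0=1,\,D_{z^*}\ne0)\le6\kappa.\tag{A.3}$$

For an ordinary judge $j$, the set $\{D_j=0,Y_0=0\}$ has mass at least $\tau-\kappa$. At most $3\kappa$ of it has $D_{z^*}\ne2$. So there is a flow $0\to2$ from $j$ to $z^*$, and hence no flow $2\to0$. That is,
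$$D_{z^*}=0\ \Longrightarrow\ D_j\ne2\quad\text{for every ordinary }j.\tag{A.4}$$

For $j<J_0$, the set $\{Y_0=1,D_j=0,D_{j+1}\ne0\}$ has mass at least $\sigma-2\kappa>6\kappa$. By (A.3) and (A.4), a positive mass of it has $D_{j+1}=1$. This flow $0\to1$ excludes the flow $1\to0$.

**Step 2: there is no flow $2\to0$ from $j$ to $j+1$.** By the choice of $\tau$ and $\sigma$,
$$\nu(D_{j+1}=2)-\nu(D_j=2)\ \ge\ \tau-C_L-\sigma-4\kappa\ >\ C_L+(J_0+1)\sigma+2\kappa\ \ge\ \nu(D_j=1).$$
So there is a flow $0\to2$, which excludes the flow $2\to0$.

Steps 1 and 2 show that the sets $A_j=\{D_j\ne0\}$ increase in $j$. Let $X$ and $x_j$ be given by Lemma A.2.

**Step 3: construction of a realization.** Fix a level $\ell$, and write $f,f',g$ for $f_\ell,f'_\ell,g_\ell$. If $j$ precedes $f'$ and $\iota_j=0$, then
$$\nu(D_j=2,Y_2=1)\ge\sigma-\kappa>\kappa\ge\nu(D_{f'}=2,Y_2=1).$$
Since $A_j\subseteq A_{f'}$, there is a flow $2\to1$ from $j$ to $f'$, and so $x_j<x_{f'}$. Let $\xi_\ell$ be the largest of these $x_j$, and put
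$$\Omega_\ell=A_{f'}\cap\{X\le\xi_\ell\}.$$
These sets increase in $\ell$, and $\{D_f=1\}\subseteq\Omega_\ell\subseteq\{D_{f'}=1\}$. The set $\Xi=\{D_{f'}=1\}\setminus\{D_f=1\}$ has mass at most $J_0\sigma+4\kappa$.

Let $j\ne f'$ be a judge of level $\ell$. Then $A_f\subseteq A_j\subseteq A_{f'}$ and $x_j\le\xi_\ell$. It follows that:

- $\Omega_\ell\cap\{X\le x_j\}$ and $\{D_j=1\}$ differ only within $\Xi$;
- $\Omega_\ell\cap\{X>x_j,Y_2=1\}$ and $\{D_j=2,Y_2=1\}$ differ only within $\Xi\cup\{D_{f'}=2,Y_2=1\}$.

Comparing with the data gives, for $y=0,1$,
$$|\nu(\Omega_\ell,X\le x_j,Y_1=y)-\beta_y^-|\le3J_0\sigma,\qquad|\nu(\Omega_\ell,X>x_j,Y_2=1)-\gamma^+|\le3J_0\sigma.\tag{A.5}$$

We also need the totals over the whole line. The set $\Omega_\ell$ differs from $\{D_f=1\}$ only within $\Xi$, so its total for each value of $Y_1$ has error at most $3J_0\sigma$. By (A.5) with $j=g$, we have $\nu(\Omega_\ell,X\le x_g)\le6J_0\sigma$. So its total for $Y_2=1$ has error at most $9J_0\sigma$.

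Place each cut at the corresponding $x_j$. Every cell has $\beta_1+\beta_0\ge1$, so (A.5) forces the cuts to increase within each level. Taking differences shows that every union of consecutive cells has error at most $12J_0\sigma=1/(20N)$. By Lemma A.1(ii), $\varphi$ is satisfiable.

#### Membership in NP

If $Q\in\mathcal R$, Carathéodory's theorem expresses $Q$ as a mixture of at most $2JK$ deterministic vectors of potential treatments and outcomes, all generated by one $u$. This list is a certificate. The existence of mixture weights is a linear feasibility problem. So is the existence of $u$ together with one value of $V$ per listed vector. ∎

### A.3 Proof of Corollary 1

(i) Keep only the ordinary judges. If $\varphi$ is satisfiable, the population in the proof of Theorem 2(i) is sequential, with $X_0=\theta$ and $X_1=X$. Conversely, in any sequential model generating these data, the sets $A_j$ are nested. They increase in $j$ because $p_0(j)$ strictly decreases. Step 3 above then applies with $X=X_1$, so $\varphi$ is satisfiable.

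(ii) Take the $N+1$ clauses
$$v_1,\quad \neg v_1\vee v_2,\quad\dots,\quad\neg v_{N-1}\vee v_N,\quad\neg v_N.$$
The formula is unsatisfiable, so $Q^\varphi\notin\mathcal M$. Any $N$ judges omit an entire level $2c-1$ for some clause $c$. Choose an assignment that satisfies all other clauses, and run the construction in Appendix B.1 with one change. For clause $c$, add nothing at level $2c-1$, and treat all its literals as different from $\lambda_c$ at level $2c$. Every target outside level $2c-1$ is still met. The proof of Theorem 2(i) then reproduces the data of all judges outside that level.

(iii) Given $\varphi$, add a new variable $v$ to each clause, and add the clause $v\vee\neg v$. The new formula is satisfiable, so its data lie in $\mathcal R$. Let $\lambda$ be the literal $\neg v$, and let $z$ and $z'$ be the judges of the cuts $h_\lambda$ and $e_\lambda$.

If $\varphi$ is satisfiable, set $v$ to false. The construction in Appendix B.1 then places the $(1,1)$ atom of the added clause between $h_\lambda$ and $e_\lambda$, so the share is positive. Conversely, a positive share forces $h_\lambda<e_\lambda$ in the realization of Step 3. The satisfying assignment found in Appendix B.1 then makes $v$ false, so it satisfies $\varphi$. ∎

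### A.4 Proof of Theorem 3

To prove (3.1), order the treatments by $u_k(z')-u_k(z)$. By (2.1), anyone with $D_z\ne D_{z'}$ enters at least one of the $K-1$ sets $\{k,\dots,K-1\}$, $k\ge1$, and nobody leaves these sets. The mass entering each set is therefore at most $\mathrm{TV}(p(z),p(z'))$. Since $\mathrm{TV}(Q_z,Q_{z'})\le\mathbb P(D_z\ne D_{z'})$, (3.1) follows.

Hoeffding's inequality and a union bound over judges and events give
$$\mathbb P(\mathrm{dist}(\hat Q,Q)>r)\le J\,2^{K|\mathcal Y|}e^{-2nr^2}\le\alpha.$$
For (i) and (ii), we work on the event $\mathrm{dist}(\hat Q,Q)\le r$.

(i) We have $\mathrm{TV}(p(z),p(\bar z))\le(K-1)/M+2r$. By (3.1), step 2 of the algorithm does not reject. Step 3 does not reject because $Q\in\mathcal R$.

(ii) If the test does not reject, some random utility model fits the representatives within $r$. Extend it to all judges by setting $u(z)=u(\bar z)$. By the triangle inequality, its data are within $(K-1)^2/M+(2K+2)r$ of $Q$. This contradicts the hypothesis.

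(iii) Given $u$, a response type $t\in\{0,\dots,K-1\}^R$ is admissible if some $V$ satisfies
$$V_l-V_{t(z)}<u_{t(z)}(z)-u_l(z)\quad\text{for all }z\text{ and }l\ne t(z).$$
Such a system of strict difference constraints is feasible exactly when every simple cycle has positive weight (compare Rochet, 1987).

The cycle weights are among at most $K(RK)^K$ linear forms in $u\in\mathbb R^{RK}$. These forms have $2^{O(R\log R)}$ sign patterns, which can be listed by adding one form at a time and solving linear programs. Each pattern determines which of the $K^R$ types are admissible.

Given the admissible types, the compatible data are those of the form
$$Q_z(k,y)=\sum_{t:\,t(z)=k}\pi_t(k,y),\qquad\pi_t(k,y)\ge0,\qquad\sum_y\pi_t(k,y)=\pi_t\ \text{ for all }k,\qquad\sum_t\pi_t=1.$$
Minimizing the distance to $\hat Q$ over this set is a linear program of size $2^{O(R)}$. The smallest value over all patterns is the distance required in step 3. ∎

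### A.5 Proof of Theorem 4

Take a 3-SAT formula with $m$ clauses and $N\le3m$ variables, so that $J=O(m^2)$. Choose a large $n\ge J$ with $\varepsilon_n\le\varepsilon_0J^{-6}$. Simulate $n$ cases per judge from $Q^\varphi$, and run the test. By Theorem 2, this decides satisfiability with bounded error in time polynomial in $n$.

For (i), $n$ can be taken polynomial in $m$, so $\mathrm{NP}\subseteq\mathrm{BPP}$. For (ii), fix any $s>0$ and take $n=\lceil2^{sm}\rceil$. Then $\varepsilon_n=o(m^{-12})$, so this choice works for all large $m$. The running time is $2^{O(sm)}$, with a constant that does not depend on $s$. Since $s$ is arbitrary, the hypothesis fails. ∎

## B Lemmas

### B.1 Proof of Lemma A.1

**Part (i).** Fix a satisfying assignment, and choose a true literal $\lambda_c$ in each clause $c$. Define the points
$$[2v-1,t]=40v-t,\qquad[2v,t]=40v+t.$$
Place $\mu_{c,i}$ at $20(i+1)$. Place $e_\lambda<e'_\lambda$ at the two points $[\lambda,6]$ and $[\lambda,14]$. Place $h_\lambda$ at $[\lambda,2]$ if $\lambda$ is true, and at $[\lambda,8]$ if it is false.

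We label atoms by $(Y_1,Y_2)$, and let $\Omega_\ell$ consist of the atoms added up to level $\ell$.

- At level $0$, add mass $\Lambda$ of $(1,0)$ at each point $20(i+1)\pm1$, for $0\le i\le2N$.
- At level $2c-1$, add unit mass of $(1,1)$ at $[\lambda_c,4]$.
- At level $2c$, add unit mass of $(0,0)$ at $[\lambda_c,10]$. For every other literal $\lambda$ of clause $c$, add unit mass of $(1,0)$ at $[\lambda,16]$ and of $(0,1)$ at $[\lambda,10]$.
- At level $2m+1$, add unit mass of $(0,0)$ at $[\lambda,7]$ for every false literal $\lambda$.

Levels $2c-1$ and $2c$ together add $(1,1,1)$ to the three masses in $I_{c,\lambda}$, for each literal $\lambda$ of clause $c$. So all targets up to level $2m$ are met.

An odd cell $H_i$ contains two atoms from level $0$ and one from level $2m+1$. It contains no others, because each $\lambda_c$ is true. An even cell $H_i$ contains two atoms from level $0$ and all the atoms added for the literals $i$ and $i+1$ at levels $1,\dots,2m$. So the targets at level $2m+1$ are met.

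Apart from level $0$, the cells of level $L$ so far contain only the following:

- An odd $G_i$ contains mass at most $m$ of $(1,1)$.
- An even $G_i$ contains mass at most $2m$ of $(1,0)$.
- Each $E_\lambda$ contains mass at most $m$ of $(0,1)$ and at most $m+1$ of $(0,0)$.

At level $L$, add atoms away from the cuts to raise each of these masses to $2m$. All targets are then met.

**Part (ii).** We proceed in three steps.

*Step 1: a coarse ordering of the cuts.* Give $\mu_{c,i}$ the rank $2i+1$, and give $h_\lambda,e_\lambda,e'_\lambda$ the rank $2\lambda$. For a cut of rank $\rho$, the targets $\beta_1$ to its left sum to at least $\rho\Lambda$. Those to its right sum to at least $(4N+2-\rho)\Lambda$. At level $L$, the total of $\beta_1$ is $(4N+2)\Lambda+\Lambda-1$.

Every $\Omega_\ell$ lies in $\Omega_L$. So the location $x$ of a cut of rank $\rho$ satisfies
$$\rho\Lambda-\eta\ \le\ \nu(\Omega_L,X\le x,Y_1=1)\ \le\ (\rho+1)\Lambda-1+2\eta.$$
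Since $3\eta<1$, a cut of smaller rank lies strictly to the left of a cut of larger rank, whatever their levels.

*Step 2: the assignment.* Define the possibly empty intervals
$$U_\lambda=(e'_\lambda,h_\lambda]\ \text{ for odd }\lambda,\qquad U_\lambda=(h_\lambda,e_\lambda]\ \text{ for even }\lambda.$$
For odd $i$, we have $G_i\setminus H_i\subseteq U_i\cup U_{i+1}$.

If $U_i$ and $U_{i+1}$ were both nonempty for an odd $i$, we would have $H_i\subseteq G_i$. But the mass with $Y_1=0$ is at least $1-\eta$ in $\Omega_{2m+1}\cap\{X\in H_i\}$, and at most $\eta$ in $\Omega_L\cap\{X\in G_i\}$. This is impossible. So there is an assignment that makes $\lambda$ true whenever $U_\lambda\ne\emptyset$.

*Step 3: every clause is satisfied.* Fix a clause $c$, and let
$$S=(\Omega_{2c-1}\setminus\Omega_{2c-2})\cap\{Y_1=Y_2=1\}.$$
In $\Omega_{2c-1}\setminus\Omega_{2c-2}$, the mass with $Y_2=1$ is at least $1-2\eta$, and the mass with $Y_1=0$ is at most $2\eta$. Thus $\nu(S)\ge1-4\eta$.

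The $2N$ cells $E_\lambda$ have $\beta_1=0$. The $N+1$ even cells $G_i$ and the $N$ odd cells $H_i$ have $\gamma=0$. Each of these cells contains at most $\eta$ of the mass of $S$. The rest of the line is covered by the intervals $U_\lambda$. Therefore
$$\nu\Big(S,\ X\in\bigcup_\lambda U_\lambda\Big)\ge1-(4N+5)\eta.$$

Now let $\lambda$ be a literal that is not in clause $c$, so that $d_c(\lambda)=d_{c-1}(\lambda)$. By Step 1, $U_\lambda\subseteq I_{c,\lambda}$. Step 1 also shows that $\mu_{c-1,i}$ and $\mu_{c,i}$ both lie in $H_i$ when $i$ is odd, and both lie in $G_i$ when $i$ is even. Hence $I_{c-1,\lambda}\setminus I_{c,\lambda}$ is contained in the union of one odd $H_i$ and one even $G_i$. Both have $\gamma=0$, so
$$\nu(\Omega_{2c-2},X\in I_{c,\lambda},Y_2=1)\ge d_{c-1}(\lambda)-3\eta.$$
The target at level $2c$ gives
$$\nu(\Omega_{2c},X\in I_{c,\lambda},Y_2=1)\le d_c(\lambda)+\eta.$$
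Subtracting yields $\nu(S,X\in U_\lambda)\le4\eta$.

There are at most $2N$ such literals. The mass of $S$ in the intervals $U_\lambda$ with $\lambda$ in clause $c$ is therefore at least $1-(12N+5)\eta>0$. One of these intervals is nonempty, so clause $c$ is satisfied. ∎

### B.2 Proof of Lemma A.2

Write $j\prec j'$ if there is a flow $2\to1$ from $j$ to $j'$. Since there are no two-way flows, this relation has no cycle of length two.

Suppose it has a cycle, and take a shortest one. Let $j$ be its smallest index, with neighbors $i\prec j\prec i'$. The set $\{D_j=2,D_{i'}=1\}$ has positive mass and lies in $A_j\subseteq A_i$. Almost none of it has $D_i=1$, since that would give $j\prec i$. So it has $D_i=2$, and $i\prec i'$. This shortens the cycle, a contradiction.

We can therefore choose numbers with $x_j<x_{j'}$ whenever $j\prec j'$. Let $X=\min\{x_j:D_j=1\}$, with $X=1+\max_jx_j$ if this set is empty. Then $D_j=1$ implies $X\le x_j$, and $D_j=2$ implies $X>x_j$ almost everywhere. ∎
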